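# Stable rigidity of affine surfaces and of varieties with a torus action of complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** An affine variety X is stably rigid if every 𝔾ₐ-action on every product X × 𝔸ⁿ fixes the functions on X. We determine all stably rigid affine surfaces, and all stably rigid normal affine varieties with a torus action of complexity one. In particular, xᵃ + yᵇ + zᶜ = 0 is stably rigid if and only if 1/a + 1/b + 1/c ≤ 1. We also show that every linear quotient V/G by a finite group, and every cone over a smooth rational surface, becomes flexible after multiplication by an affine space.

## 1. Introduction

Varieties are irreducible and defined over ℂ. For an affine variety Y, let ML(Y) ⊂ ℂ[Y] and FML(Y) ⊂ ℂ(Y) consist of the functions killed by all locally nilpotent derivations (LNDs) of ℂ[Y]. The variety Y is:

- *rigid* if ML(Y) = ℂ[Y];
- *stably rigid* if ML(Y × 𝔸ⁿ) = ℂ[Y] for all n;
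- *generically flexible* if FML(Y) = ℂ;
- *flexible* if the values of LNDs span the tangent space at every smooth point.

If Y is flexible of dimension at least 2, then Aut(Y) is infinitely transitive on the smooth locus Y_reg [AFKKZ].

### Previous results

If X is rigid, then ML(X × 𝔸¹) = ℂ[X] by a theorem of Makar-Limanov [Fr, Theorem 2.24]. Rigid curves [CM] and smooth factorial rigid surfaces [Cr] are stably rigid. So are varieties with logarithmic Kodaira dimension κ̄(X_reg) ≥ 0, by Iitaka and Fujita [IF].

Dubouloz [D1, D2] constructed special smooth rigid surfaces S such that S × 𝔸² is flexible in codimension one. For the surface of [D1], this was recently improved to flexibility [P1, Proposition 3.4]. To my knowledge, no characterization of stable rigidity was known even for surfaces. (I have not been able to consult the preprint [P2].) Two concrete cases were left undecided.

1. The surface xᵃ + yᵇ + zᶜ = 0 is rigid exactly when a, b, c ≥ 2 and at most one exponent equals 2. It is stably rigid when 1/a + 1/b + 1/c ≤ 1. See [KZ], [FM, Theorem 7.1] and [CD]. This leaves (2,3,3), (2,3,4) and (2,3,5).
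2. Gaifullin and Petrov [GP, §10] proved that X × 𝔸ⁿ is generically flexible for n ≥ 1 when X is a non-rigid trinomial variety without free variables. Their results leave out the case where X is rigid and n > 1.

### New results

An *𝔸¹-fibration* is a surjective morphism ρ: X → C onto a smooth curve whose generic fibre is the affine line. Call it *obstructed* if C is affine and either C ≇ 𝔸¹ or at least two fibres have no reduced component.

**Theorem A.** *Let X be an affine surface.*

*(a) X is stably rigid if and only if κ̄(X_reg) ≥ 0. Otherwise ML(X × 𝔸³) ≠ ℂ[X], and for smooth X already ML(X × 𝔸²) ≠ ℂ[X].*

*(b) Suppose that X is normal, κ̄(X_reg) = −∞ and n ≥ 3. If X has an obstructed 𝔸¹-fibration onto C, then ML(X × 𝔸ⁿ) = ℂ[C]. Otherwise ML(X × 𝔸ⁿ) = ℂ.*

For surfaces fibred over an affine curve, cases of (b) go back to Danielewski and to [BM].

Next let a torus T of dimension d ≥ 1 act effectively on a normal affine variety X of dimension d + 1. Then ℂ(X)^T = ℂ(C̄) for a smooth projective curve C̄, say of genus g. A T-stable prime divisor D is *horizontal* if ord_D is trivial on ℂ(C̄). Otherwise ord_D restricts to m·ord_p for some p ∈ C̄ and m ≥ 1. Let m_p be the least m occurring over p, with m_p = ∞ if no divisor lies over p.

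**Theorem B.** *X is stably rigid if and only if it has no horizontal T-stable prime divisor and*

$$2g-2+\sum_{p\in \bar C}\Big(1-\frac1{m_p}\Big)\ge 0 .$$

*Otherwise ML(X × 𝔸³) ≠ ℂ[X].*

A *trinomial variety* (without free variables) is given by

$$M_i=\alpha_iM_0+\beta_iM_1\quad(2\le i\le k),\qquad M_i=\prod_j T_{ij}^{\,l_{ij}},$$

where (1,0), (0,1) and the vectors (α_i, β_i) are pairwise independent. In Type 2 every monomial contains a variable. In Type 1 we have M₀ = 1. Put m_i = min_j l_{ij}, with m₀ = ∞ in Type 1. In Type 2, a choice of one variable T_{ic_i} from each monomial is an *admissible tuple* if Σ_i (1 − 1/l_{ic_i}) < 2.

**Theorem C.** *A trinomial variety X is stably rigid if and only if Σ_{i=0}^k (1 − 1/m_i) ≥ 2. Otherwise ML(X × 𝔸³) ≠ ℂ[X]. If X has Type 2 and every variable belongs to an admissible tuple, then X × 𝔸³ is generically flexible.*

**Theorem D.** *(a) For every finite group G ⊂ GL_d(ℂ), the variety (ℂᵈ/G) × 𝔸^{d+1} is flexible.*

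*(b) Let Y be a smooth projective variety of dimension d ≥ 1 covered by open subsets isomorphic to 𝔸ᵈ. Let L be an ample line bundle and X = Spec ⊕_{m≥0} H⁰(Y, Lᵐ). Then X × 𝔸² is flexible.*

The three surfaces left over in case 1 are quotients ℂ²/G, so their products with 𝔸³ are flexible. They include the rigid factorial surface x² + y³ + z⁵ = 0.

Part (b) applies to all smooth projective rational surfaces (see [APS]). The anticanonical cones over del Pezzo surfaces of degree at most 3, such as x³ + y³ + z³ + w³ = 0, are rigid [KPZ, CPW]. Their products with 𝔸² are flexible, and the exponent 2 is optimal by Makar-Limanov's theorem.

I do not determine ML(X × 𝔸²) for the three surfaces of case 1. In Theorems B and C, I decide stable rigidity but do not compute ML(X × 𝔸ⁿ) in every case.

### Method

We use the reduction of Krasikov and Rassolov [KR]. They choose one variable in each monomial, treat the others as constants and extract roots, which turns a trinomial variety into a trinomial surface. For a general action of complexity one, we choose one divisor over each point of C̄ instead.

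They apply the reduction to torus-homogeneous LNDs. For rigid X, all such LNDs on X × 𝔸ⁿ kill ℂ[X], so we need inhomogeneous ones. These come from Theorem 3.1, which is inspired by Jouanolou's device and by Danielewski's fibre product trick as used in [D1, D2].

Here is the basic example. Let G ⊂ SL₂ be the binary icosahedral group, so that X = ℂ²/G is x² + y³ + z⁵ = 0. Let f and g be the invariants of degrees 12 and 20, and put H_f = (−∂₂f, ∂₁f)/12 and H_g = (−∂₂g, ∂₁g)/20. For v ∈ ℂ² set

$$w=t_0v+t_1H_f(v)+t_2H_g(v),\qquad h=\det(v,w)=t_1f+t_2g .$$

The matrix (v, w) makes {h ≠ 0} ⊂ X × 𝔸³ a 𝔾ₐ-torsor over the affine variety GL₂/G, where G acts on the left. This torsor is trivial, so the action (v, w) ↦ (v + sw, w) lifts to it. The lifted action moves the functions on X.

## 2. Preliminaries

Put 𝓕ₙ(X) = FML(X × 𝔸ⁿ). Using translations of 𝔸ⁿ, we see that this is a subfield of ℂ(X). It is algebraically closed in ℂ(X), it decreases with n, and 𝓕ₙ(X) ∩ ℂ[X] = ML(X × 𝔸ⁿ).

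A *principal* open subset of a variety Y is one of the form Y_a = {a ≠ 0} with a ∈ 𝒪(Y). Since 𝒪(Y_a) = 𝒪(Y)_a, a principal subset of a principal subset is principal. A *cylinder* is an open subset Z × 𝔸¹ with Z smooth and affine. We write s for the coordinate on 𝔸¹.

Let Y be affine. We use three standard facts [Fr].

**(F1)** If ∂ is an LND on Y_a, then ∂a = 0, and a^N∂ is an LND on Y for large N.

**(F2)** For every LND ∂ ≠ 0 on Y there is a principal cylinder on which ∂ = ∂/∂s.

**(F3)** If ∂ is an LND on Y and B ⊂ Y is closed of codimension at least 2, then some nonzero b ∈ ker ∂ vanishes on B.

For (F3), note that ker ∂ has transcendence degree at least dim Y − 1. It therefore cannot restrict injectively to any component of B.

**Lemma 2.1.** *Let X be affine and f ∈ ℂ[X] ∖ ML(X × 𝔸ⁿ). Let X′ ⊂ X_reg be open with complement of codimension at least 2 in X_reg, and let X° ⊂ X be open and nonempty. Then there is a morphism γ: 𝔸¹ → X′ meeting X° such that f∘γ is nonconstant.*

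*Proof.* Take an LND on X × 𝔸ⁿ that does not kill f. Its action preserves the smooth locus. By (F3), a general orbit lies in X′ × 𝔸ⁿ. Project this orbit to X. ∎

**Lemma 2.2.** *Let C̄ be a smooth projective curve of genus g, with numbers m_p ∈ {1, 2, …, ∞} that are almost all 1. Put δ = 2g − 2 + Σ(1 − 1/m_p). Suppose that ψ: 𝔸¹ → C̄ is nonconstant and, for every p, has ramification index at least m_p at each point over p. Then δ < 0.*

*Proof.* We have g = 0. Extend ψ to ℙ¹ and let N be its degree. At most N/m_p points of 𝔸¹ lie over p, and ℙ¹ has one further point. The Riemann–Hurwitz formula gives 2N − 2 ≥ N Σ(1 − 1/m_p) − 1. ∎

If δ < 0, then g = 0 and there are two possibilities:

- at most two of the m_p exceed 1, and at most one is infinite;
- exactly three exceed 1, and they form a *Platonic triple*: integers a₀, a₁, a₂ ≥ 2 with Σ 1/a_i > 1.

## 3. Transferring cylinders to X × 𝔸ⁿ

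An *affine bundle* of rank r is a torsor under a vector bundle of rank r. A set of negative dimension is understood to be empty.

**Theorem 3.1.** *Let X be an affine variety and U ⊂ X a nonempty smooth open subset. Let π: P → U and n satisfy one of the following.*

*(a) P is an affine bundle of rank r ≥ 0, and n = r + 2.*

*(b) P is a vector bundle of rank r ≥ 1, X is normal, codim(X ∖ U) ≥ 2, and n = r + 1.*

*Fix finitely many subvarieties S_j ⊂ U. There is a closed set B ⊂ U with dim B ≤ dim U − 2 and dim(B ∩ S_j) ≤ dim S_j − 2 that has the following property.*

*For every principal cylinder Z × 𝔸¹ ⊂ P disjoint from π⁻¹(B), and every point p of it, there are an LND D on X × 𝔸ⁿ and a point p̃ over π(p) such that D(p̃) projects to dπ_p(∂/∂s) ∈ T_{π(p)}X.*

*Proof.* **Step 1: a map to a vector bundle.** In case (a), write P = λ⁻¹(1), where E is a vector bundle of rank r + 1 and λ: E → 𝒪_U is a surjection. In case (b), put E = P. In both cases E has rank n − 1.

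Let I ⊂ ℂ[X] be the ideal of X ∖ U. The affine sets X_f with f ∈ I cover U. A section σ of E over X_f extends to U after multiplication by a power of f. In case (a), a further power ensures λ(σ) ∈ I. Hence E is generated by a finite-dimensional space M of global sections, with λ(M) ⊂ I in case (a).

The (n−1) × n matrices of non-maximal rank have codimension 2. So the tuples (u, σ₁, …, σₙ) for which the σ_i(u) do not span E_u have codimension 2 in U × Mⁿ, and likewise in each S_j × Mⁿ. Choose σ₁, …, σₙ ∈ M general, and let B be the locus where they do not span. Then B satisfies the dimension bounds. Define

$$\Phi\colon U\times\mathbb A^n\to E,\qquad \Phi(u,t)=\sum t_i\sigma_i(u).$$

Over the part of E lying above U ∖ B, the map Φ is a torsor under a line bundle.

**Step 2: the preimage of the cylinder is principal.** Let P_a = Z × 𝔸¹ be the given cylinder.

In case (a), identify E_λ with P × 𝔾ₘ by e ↦ (e/λ(e), λ(e)). Put Ω = P_a × 𝔾ₘ and identify p with (p, 1). The function h = Σ t_i λ(σ_i) is regular on X × 𝔸ⁿ and vanishes outside U × 𝔸ⁿ. Thus Φ⁻¹(E_λ) = (X × 𝔸ⁿ)_h. It follows that W = Φ⁻¹(Ω) is principal in X × 𝔸ⁿ.

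In case (b), put Ω = P_a and W = Φ⁻¹(Ω). By normality, a∘Φ extends to a regular function ã on X × 𝔸ⁿ. The set W is affine, being a torsor under a line bundle over the affine variety Ω. Its complement in the normal affine variety (X × 𝔸ⁿ)_ã has codimension at least 2. The two therefore have the same ring of functions and coincide.

**Step 3: lifting.** In both cases Ω = Z′ × 𝔸¹ with Z′ smooth and affine. The torsor W → Ω has a section, so it is a line bundle. Since Z′ is smooth, this line bundle is pulled back from Z′. It is trivial over a principal neighbourhood Z′_c of the image of p.

Hence X × 𝔸ⁿ has a principal open subset (Z′_c × 𝔸¹) × 𝔸¹ on which Φ is the first projection. Choose p̃ in it over p. By (F1), a multiple of ∂/∂s by a function not vanishing at p̃ is an LND on X × 𝔸ⁿ. A scalar multiple of this LND is the required D. ∎

A *chart* of an affine variety X consists of a smooth variety Y, an action of a finite group Γ on Y, and a Γ-torsor Y ∖ Y₀ → U onto an open subset U ⊂ X. Here Y₀ is closed, Γ-stable and of codimension at least 2. In particular ℂ(X) = ℂ(Y)^Γ.

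**Corollary 3.2.** *Let (Y, Γ) be a chart of X and Q → Y a Γ-equivariant affine bundle of rank r. Let a ∈ 𝒪(Q)^Γ be nonzero with Q_a affine. Then every LND ∂ on Q_a that commutes with Γ kills 𝓕_{r+2}(X).*

*Proof.* Assume ∂ ≠ 0. Over Y ∖ Y₀, the bundle Q descends to an affine bundle π: P → U. Take B from Theorem 3.1(a).

The points of Q_a over Y₀ or over B form a closed set of codimension at least 2. By (F3), some nonzero b ∈ ker ∂ vanishes on it. Replacing b by the product of its Γ-translates, we may assume that b is invariant.

Then (Q_a)_b/Γ is a principal affine open subset of P disjoint from π⁻¹(B), and ∂ descends to it. By (F2) it contains a principal cylinder on which ∂ = ∂/∂s. For f ∈ 𝓕_{r+2}(X) and a general point p of this cylinder, Theorem 3.1 gives (∂f)(p) = (Df)(p̃) = 0. ∎

**Corollary 3.3.** *(i) Let Z be smooth and affine. If Z × 𝔸¹ is a chart of X with trivial group, for instance any cylinder in X, then 𝓕₂(X) ⊂ ℂ(Z).*

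*(ii) Let V × S be a chart of X with the diagonal action, where V is a two-dimensional representation of Γ and S is a smooth affine Γ-variety. Then 𝓕₃(X) ⊂ ℂ(S).*

*Proof.* Part (i) is Corollary 3.2 with r = 0.

For (ii), note that (V ∖ 0) × S is also a chart. The affine variety

$$Q=\{(v,\ell)\in V\times V^*:\ \ell(v)=1\}\times S$$

is an equivariant affine bundle of rank 1 over it. The LND ∂₀ = ℓ₂ ∂/∂v₁ − ℓ₁ ∂/∂v₂ is semi-invariant under GL(V). Every character of a finite subgroup of GL(V) occurs in ℂ[ℓ₁, ℓ₂]. So F(ℓ)∂₀ commutes with Γ for some polynomial F ≠ 0.

By Corollary 3.2, each f ∈ 𝓕₃(X) satisfies ℓ₂ ∂f/∂v₁ = ℓ₁ ∂f/∂v₂ on Q. For fixed v ≠ 0, the forms ℓ with ℓ(v) = 1 span the dual space. Hence both partial derivatives vanish. ∎

**Lemma 3.4.** *Let X be normal and affine. Let Y be a smooth variety with a faithful action of a finite group Γ and an identification ℂ(Y)^Γ = ℂ(X). Suppose that for every prime divisor E ⊂ Y, the restriction of ord_E to ℂ(X) equals ord_D for a prime divisor D ⊂ X. Then Y is a chart of X.*

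*Proof.* The rational map Y ⇢ X is defined and étale at all points of codimension one. Let Y ∖ Y₀ be the open set where it is defined and étale, and let U be the image of this set. By Zariski's Main Theorem, Y ∖ Y₀ is open in the normalization Ũ of U in ℂ(Y). It is Γ-stable and surjects onto U = Ũ/Γ, so it equals Ũ. ∎

## 4. Trinomial varieties

We recall Klein's forms [Kl]. Let V = ℂ² and let (a₀, a₁, a₂) be a Platonic triple. There are a finite group Ḡ ⊂ PGL(V), of order N, and pairwise coprime squarefree forms F_i of degree N/a_i with

$$F_0^{a_0}+F_1^{a_1}+F_2^{a_2}=0 .$$

The map κ = [F₀^{a₀} : F₁^{a₁}] is the quotient of ℙ(V) by Ḡ. It is ramified only at the zeros of the F_i, with index a_i. Each F_i is a semi-invariant of the full preimage Ĝ ⊂ GL(V) of Ḡ; let ε_i be its character.

**Lemma 4.1.** *Let Γ₀ ⊂ Ĝ be the subgroup fixing the forms F_i^{a_i}, and put μ = μ_{a₀} × μ_{a₁} × μ_{a₂}. Then (ε₀, ε₁, ε₂): Γ₀ → μ is onto. Its kernel G acts freely on V ∖ 0, and (F₀, F₁, F₂) identifies V/G with Z = {x₀^{a₀} + x₁^{a₁} + x₂^{a₂} = 0}.*

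*Proof.* The forms F_i^{a_i} have a common character, which is c ↦ c^N on scalars. So |Γ₀| = N². This is the degree of the finite map (F₀^{a₀}, F₁^{a₁}): V → 𝔸², which is therefore the quotient by Γ₀.

This map factors through the normal surface Z, and Z → 𝔸² is Galois with group μ. That gives the surjectivity and Z = V/G. Both covers of 𝔸² are branched along the same three lines with the same indices a_i. So V → Z is unramified in codimension one. Thus G has no pseudoreflections and acts freely on V ∖ 0. ∎

**Proof of Theorem C.**

*Stable rigidity.* Suppose that Σ(1 − 1/m_i) ≥ 2 and that X is not stably rigid. The set {M₀ = M₁ = 0} ⊂ X is empty or has codimension 2, since all k + 1 monomials vanish on it. By Lemma 2.1 there is a nonconstant γ: 𝔸¹ → X that avoids this set and on which no variable vanishes identically.

Every root of M_i∘γ has multiplicity at least m_i. By Lemma 2.2, the map [M₀∘γ : M₁∘γ] is constant. So M₀∘γ and M₁∘γ are proportional nonzero polynomials without a common root, and hence are constants. Then every M_i∘γ is a nonzero constant. This makes γ constant, a contradiction.

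*The converse.* Suppose that Σ(1 − 1/m_i) < 2. In Type 1, at most one m_i with i ≥ 1 exceeds 1, and X is not even rigid [KR, §2]. In Type 2 an admissible tuple exists. We claim that every admissible tuple satisfies

$$\mathcal F_3(X)\subset \mathbb C(T_{ij}: j\ne c_i). \tag{1}$$

This implies ML(X × 𝔸³) ≠ ℂ[X], because the field on the right has transcendence degree dim X − 2.

Put a_i = l_{ic_i}. Following [KR, §6], let Z be the trinomial surface given by x_i^{a_i} = α_i x₀^{a₀} + β_i x₁^{a₁}. Let S be the torus with coordinates τ_{ij} for j ≠ c_i. The formulas

$$T_{ij}=\tau_{ij}^{\,a_i}\quad (j\neq c_i),\qquad T_{ic_i}=x_i\prod_{j\ne c_i}\tau_{ij}^{-l_{ij}}$$

make Z × S a torsor over an open subset of X under H = ∏_i ∏_{j≠c_i} μ_{a_i}. The group H multiplies each x_i by an a_i-th root of unity.

Renumber so that a₀ ≥ a₁ ≥ ⋯. Then a_i = 1 for i ≥ 3, and we eliminate these x_i.

- If a₂ = 1, then Z is the plane with coordinates x₀, x₁, and H acts linearly on it.
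- If a₂ > 1, then after rescaling, Z is the surface of Lemma 4.1, and H acts on it through μ. So V × S is a chart of X with group Γ₀ ×_μ H.

In both cases Corollary 3.3(ii) gives 𝓕₃(X) ⊂ ℂ(S)^H, which is (1).

*Generic flexibility.* Suppose that every variable belongs to an admissible tuple. At a general point x, use the coordinates ξ_{ij} = dT_{ij}/T_{ij} on the ambient tangent space, with corresponding basis e_{ij}. Put θ(ξ) = (Σ_j l_{ij}ξ_{ij})_i. Then T_xX = θ⁻¹(Λ) for a plane Λ ⊂ ℂ^{k+1} containing (1, …, 1).

Let f ∈ 𝓕₃(X). By (1), df kills every tangent vector supported on an admissible tuple. Fix a tuple (c_i) of minimal exponents. The tangent vectors supported on it map onto Λ.

Replacing one c_i by any j gives another admissible tuple. Subtracting the lifts of (1, …, 1) supported on the two tuples shows that df kills e_{ij}/l_{ij} − e_{ic_i}/l_{ic_i}. These vectors span ker θ. Hence df = 0. ∎

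## 5. Proof of Theorem B

The variety X has a T-stable open subset X° = C° × T with C° ⊂ C̄ open and affine (see [AH]). Write χᵘ for the characters of T.

A T-invariant valuation takes a sum Σ f_u χᵘ, with f_u ∈ ℂ(C̄), to the minimum of its values on the summands. This holds because T-stable subspaces are graded. Such a valuation is therefore determined by its values on the functions fχᵘ.

Let δ be the number displayed in the theorem.

**Case 1: there is a horizontal T-stable divisor D.** Then ord_D(fχᵘ) = ⟨u, ν⟩ for a primitive cocharacter ν. In a suitable basis of characters, this is the valuation of the divisor C° × {0} × 𝔾ₘ^{d−1} in C° × 𝔸¹ × 𝔾ₘ^{d−1}. That variety is a chart by Lemma 3.4. By Corollary 3.3(i), ML(X × 𝔸²) ≠ ℂ[X].

**Case 2: there is no such divisor, and δ ≥ 0.** Let q: X ⇢ C̄ be the rational quotient. Shrink C° so that every divisor in X ∖ X° lies over a point outside C°. Remove from X_reg the indeterminacy locus of q and the components of X ∖ X° of codimension at least 2. The resulting set X′ satisfies X′ ∩ q⁻¹(C°) = X°.

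If X is not stably rigid, Lemma 2.1 gives a nonconstant γ: 𝔸¹ → X′ meeting X°. The map q∘γ is nonconstant, since otherwise γ would take values in a torus {p} × T. Since X′ is smooth, every component of a fibre of q is Cartier. So q∘γ has ramification index at least m_p at each point over p. This contradicts Lemma 2.2.

**Case 3: δ < 0.** Here C̄ = ℙ¹. For each p with m_p < ∞, choose a divisor D_p over p of multiplicity m_p. Write

$$\operatorname{ord}_{D_p}(f\chi^u)=m_p\operatorname{ord}_p f+\langle u,\nu_p\rangle .$$

Almost all ν_p are zero. Choose a coordinate z on ℙ¹ and a set Σ ∋ ∞, with m_p = 1 outside Σ, of one of two kinds:

1. Σ = {0, ∞} and m₀ < ∞;
2. Σ = {p₀, p₁, p₂}, and the numbers a_i = m_{p_i} form a Platonic triple.

Replace χᵘ by χᵘ ∏_{p∉Σ} (z − p)^{−⟨u,ν_p⟩}. Now ν_p = 0 outside Σ. Hence every prime divisor of (ℙ¹ ∖ Σ) × T defines the same valuation as a prime divisor of X.

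For the first kind, ord_{D₀} is the monomial valuation on the torus 𝔾ₘ × T given by the primitive vector (m₀, ν₀). The toric variety of this ray is 𝔸¹ × 𝔾ₘᵈ. It is a chart by Lemma 3.4, and Corollary 3.3(i) applies.

For the second kind, put ν_i = ν_{p_i} and ν = Σ ν_i/a_i. We first show ν ≠ 0. A nonzero regular function fχᵘ satisfies ord_p f ≥ −⟨u, ν_p⟩/m_p for all p. If ν = 0, both sides sum to zero over p, so all these inequalities are equalities. Every weight space of ℂ[X] then has dimension at most one, which contradicts dim X = d + 1.

Take Klein's forms for (a₀, a₁, a₂), and identify the branch points of κ with the p_i. Define

$$\varepsilon\colon \hat G\to T,\qquad \varepsilon(g)=\prod_i\nu_i(\varepsilon_i(g)).$$

On scalars, ε is the nonzero cocharacter Nν. Choose a subtorus S ⊂ T of codimension one that does not contain the image of Nν. Then T = ε(𝔾ₘ)·S, and Γ = ε⁻¹(S) is finite. Let Γ act on V × S by g(v, t) = (gv, ε(g)⁻¹t). Consider the Γ-invariant rational map

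$$\Psi\colon V\times S\dashrightarrow \mathbb P^1\times T,\qquad \Psi(v,t)=\Big(\kappa(v),\ t\prod_i\nu_i(F_i(v))\Big).$$

It maps the open set {F₀F₁F₂ ≠ 0} onto (ℙ¹ ∖ Σ) × T. If Ψ(v, t) = Ψ(v′, t′), then v′ = gv and t = ε(g)t′ for some g ∈ Ĝ, so g ∈ Γ. Also Ĝ acts freely on {F₀F₁F₂ ≠ 0} ⊂ V. Hence Ψ is a Γ-torsor on this open set, and ℂ(V × S)^Γ = ℂ(X).

The remaining prime divisors of V × S are the sets E = ℓ × S, where ℓ is a line on which some F_i vanishes. The pullback of fχᵘ has order a_i ord_{p_i} f + ⟨u, ν_i⟩ along E.

Moreover, E is stable under 𝔾ₘ × S, and Ψ is equivariant for the surjection 𝔾ₘ × S → T. So the restriction of ord_E to ℂ(X) is T-invariant. It therefore equals the valuation of D_{p_i}.

By Lemma 3.4, V × S is a chart. By Corollary 3.3(ii), 𝓕₃(X) has transcendence degree at most d − 1. Hence ML(X × 𝔸³) ≠ ℂ[X]. ∎

## 6. Proof of Theorem A

We use the following theorem of Fujita, Miyanishi, Sugie and Tsunoda; see [MT] and [Mi, Chapter 2, §§2 and 5].

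**Structure theorem.** *Let Y be a smooth surface with κ̄(Y) = −∞. Suppose that Y has a smooth projective completion with a simple normal crossing boundary that is not negative definite. Then Y contains either a cylinder, or an open subset isomorphic to the complement of a finite set in (ℂ² ∖ 0)/G, where G ⊂ GL₂(ℂ) is finite without pseudoreflections. If Y is affine, it contains a cylinder.*

The boundary condition holds for Y = X_reg. Indeed, the polar divisor of a nonconstant regular function lies in the boundary and has nonnegative self-intersection.

### Part (a)

If κ̄(X_reg) = −∞, apply Corollary 3.3(i) to the cylinder, or Corollary 3.3(ii) to the chart ℂ² with S a point. This gives the stated inequalities. In the second case it gives 𝓕₃(X) = ℂ.

The other direction is known [IF], and we recall the argument. Suppose that an LND on X × 𝔸ⁿ does not kill ℂ[X]. By (F2), there is a dominant morphism Z × 𝔸¹ → X_reg that is nonconstant on general lines {z} × 𝔸¹. Its restriction to Z₁ × 𝔸¹ is dominant for a suitable smooth curve Z₁ ⊂ Z. Hence κ̄(X_reg) ≤ κ̄(Z₁ × 𝔸¹) = −∞.

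### Part (b)

Put A = ML(X × 𝔸ⁿ). First suppose that ρ: X → C is obstructed. Let m_p be the least multiplicity in the fibre over p ∈ C, and put m_p = ∞ at the punctures of C. Then δ ≥ 0. Lemmas 2.1 and 2.2 give ℂ[C] ⊂ A. Corollary 3.3(i) gives A ⊂ ℂ[X] ∩ ℂ(C) = ℂ[C].

Conversely, suppose that A contains a nonconstant function f. We must find an obstructed fibration. Since 𝓕₃(X) ≠ ℂ, the surface X contains a cylinder Z × 𝔸¹, and f ∈ ℂ(Z).

By normality, the integral closure of ℂ[f] in ℂ(Z) lies in ℂ[X]. It defines a surjection ρ: X → C onto a smooth affine curve. The generic fibre is a normal affine curve containing the affine line as a dense open subset, so ρ is an 𝔸¹-fibration.

Assume that ρ is not obstructed. Then C = Spec ℂ[t], and we may assume that each fibre over t ≠ 0 has a reduced component. We will show that t ∉ 𝓕₃(X). This is a contradiction, because t is algebraic over ℂ(f) ⊂ 𝓕₃(X).

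**Step 1: a description of valuations.** Let v be a normalized divisorial valuation of ℂ(x, y) with v(x) = 1. We claim that v is the order along {x = 0} in Spec ℂ[x, u], where

$$u=(y-\sigma)/x^j\quad\text{for some }\sigma\in\mathbb C[x^{\pm1}],\ j\in\mathbb Z. \tag{2}$$

The values v(y − σ) are bounded above. Otherwise ℂ(x) would be dense in ℂ(x, y), and the residue field would be ℂ. Choose σ with j = v(y − σ) maximal. Then the residue of u is not in ℂ, so it is transcendental. This proves the claim.

**Step 2: a chart.** Write the generic fibre of ρ as Spec ℂ(t)[y]. For each p ≠ 0, apply (2) with x = t − p to a reduced component over p. We obtain σ_p and j_p, which can be taken to be zero for almost all p.

By the Chinese remainder theorem, there is σ ∈ ℂ(t) with ord_p(σ − σ_p) ≥ j_p for all p ∈ ℂ ∖ {0}. Replace y by (y − σ)/∏(t − p)^{j_p}. Now every prime divisor of Spec ℂ[t^{±1}, y] defines the same valuation as a prime divisor of X.

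Choose a component D of ρ⁻¹(0), and let m be its multiplicity. Put x = t^{1/m} and Γ = μ_m. The extension ℂ(x, y)/ℂ(t, y) is unramified at D, since ord_D t = m.

Let e be the number of extensions of ord_D to ℂ(x, y); it divides m. Label the corresponding divisors by i ∈ μ_e, so that (x, y) ↦ (ζx, y) carries the divisor i to the divisor ζ^{m/e}i. Their valuations v_i satisfy v_i(x) = 1. By (2),

$$\{\varphi\in\mathbb C[x^{\pm1},y]: v_i(\varphi)\ge0\}=\mathbb C[x,u_i],\qquad u_i=(y-\sigma_i)/x^j .$$

The exponent j is the same for all i because the v_i are conjugate.

Glue the planes Spec ℂ[x, u_i] along {x ≠ 0} to obtain a smooth Γ-surface Y. It is separated: for i ≠ i′, the Laurent polynomial u_i − u_{i′} has a pole at x = 0, so x⁻¹ ∈ ℂ[x, u_i, u_{i′}]. By Lemma 3.4, Y is a chart of X.

**Step 3: an affine bundle with an LND.** Let z be a new variable and put z_i = (z − i)/x for i ∈ μ_e. Glue the spaces Spec ℂ[x, u_i, z_i] along {x ≠ 0}. The result is an affine bundle Q → Y of rank one. It is equivariant for the action ζ(x, y, z) = (ζx, y, ζ^{m/e}z).

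The planes Spec ℂ[x, z_i] glue to the Danielewski surface R = {xw = zᵉ − 1}. The map Q → R is a 𝔾ₐ-torsor, generated by η = xʲ ∂/∂y. Since R_w = Spec ℂ[w^{±1}, z] is affine, this torsor is trivial over it:

$$Q_w=\operatorname{Spec}\mathbb C[w^{\pm1},z,u],\qquad \eta u=1 .$$

As η is Γ-semi-invariant, we may replace u by one of its weight components and assume that u is semi-invariant.

The weights of w and z are −1 and m/e. So, in the coordinates w, z, u, the LND ∂ = w^{−m/e} ∂/∂z commutes with Γ. It does not kill t = ((zᵉ − 1)/w)ᵐ. Corollary 3.2, with a = wᵐ, gives t ∉ 𝓕₃(X). ∎

## 7. Proof of Theorem D

For x ∈ X_reg, the values of the LNDs of X × 𝔸ⁿ at a point (x, t) span a space of the form Δ_x ⊕ ℂⁿ. Conjugation by translations shows that Δ_x ⊂ T_xX does not depend on t. We must prove Δ_x = T_xX.

### Part (a)

Put V = ℂᵈ and X = V/G. By the Chevalley–Shephard–Todd theorem, we may assume that G has no pseudoreflections. Then U = X_reg equals V°/G, where V° is the locus of free orbits.

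Fix x ∈ U and a lift v₀ ∈ V°. Apply Theorem 3.1(b) to the vector bundle P = (V° × V)/G, with x ∉ B. Let B̄ ⊂ ℙᵈ be the closure of the preimage in V of B ∪ Sing X. It has codimension at least 2 and does not contain v₀. So, for general w₀ ∈ V, the projective line through v₀ with direction w₀ misses B̄.

The line through v with direction w has Plücker coordinates (w, v ∧ w) ∈ V ⊕ Λ²V. The Plücker vectors of the lines meeting B̄, together with 0, form a closed G-stable set. Choose an invariant polynomial A that vanishes on this set but not at (w₀, v₀ ∧ w₀). Choose also a homogeneous invariant F on V, of degree e > 0, with F(w₀) ≠ 0. Put

$$a=A(w,v\wedge w)\,F(w),\qquad \partial=\sum_i w_i\frac{\partial}{\partial v_i},\qquad s=\frac{dF_w(v)}{e\,F(w)} .$$

All three are G-invariant. We have ∂a = 0, and ∂s = 1 by Euler's identity. The function a vanishes whenever v ∈ B̄.

So (V × V)_a/G is a principal cylinder in P. It avoids π⁻¹(B) and contains the image of (v₀, w₀). By Theorem 3.1, Δ_x contains the image of w₀. As w₀ is general, Δ_x = T_xX.

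### Part (b)

If the vertex of X is smooth, then X is an affine space. So assume that X_reg is the complement of the vertex, which is a 𝔾ₘ-torsor over Y.

Fix x ∈ X_reg and an open set 𝔸ᵈ ⊂ Y containing its image y. A nowhere vanishing section τ of L over 𝔸ᵈ identifies the preimage of 𝔸ᵈ with U = 𝔸ᵈ × 𝔾ₘ, with τ as the second coordinate. Scale τ so that τ(x) = 1.

Apply Theorem 3.1(a) with P = U and the subvarieties {x} and 𝔸ᵈ × {1}. Let B̄ be the closure of B in ℙᵈ × 𝔾ₘ. Both B ∩ {τ = 1} and B̄ ∖ B have dimension at most d − 2, and x ∉ B̄. Hence a general projective line ℓ through y misses the fibre of B̄ over τ = 1.

The affine lines parallel to ℓ are parametrized by 𝔸^{d−1}. Consider the pairs (ℓ′, c) ∈ 𝔸^{d−1} × 𝔾ₘ for which the closure of ℓ′ × {c} meets B̄. By properness they form a closed set, and it does not contain (ℓ, 1). So there is a principal cylinder in U, in the direction of ℓ, that contains x and avoids B. Since ℓ is general, Theorem 3.1 gives

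$$\Delta_x\supset\ker d\tau_x. \tag{3}$$

Let Σ ⊂ X_reg be the closed set where Δ_x ≠ T_xX, and suppose that it is nonempty. The set Σ × 𝔸² is stable under all automorphisms of X × 𝔸². So at a smooth point x of Σ, the tangent space T_xΣ contains both Δ_x and the direction of the 𝔾ₘ-action. By (3), these span T_xX. Hence Σ = X_reg, and (3) is always an equality.

Take two of the open sets 𝔸ᵈ, with sections τ and τ′. On the overlap, the forms dτ/τ and dτ′/τ′ have the same kernel. Both take the value 1 on the generator of the 𝔾ₘ-action, so they are equal. Thus τ/τ′ is constant. Since these open sets cover Y, the section τ trivializes L. This contradicts ampleness. ∎
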